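\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fb}{\overline F}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\z}{{\tt z}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Permutation polynomials beyond quadratic extensions]{A Class of Permutation Polynomials beyond Quadratic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite field, let $Q<|F|$ be a power of its characteristic, and let
$f=a_0\x+a_1\x^Q+a_2\x^{2Q-1}+\cdots+a_d\x^{d(Q-1)+1}\in F[\x]$, where $a_0a_d\ne0$, $d\ge2$ and $Q\ge\max\{d,4\}$. We prove that if $|F|$ is large in terms of $d$ alone and $f$ permutes $F$, then $|F|=Q^2$. The lower bound on $Q$ is best possible. We also treat $\x^rh(\x^{Q-1})$ for $0<r<\deg h$.
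\end{abstract}

\maketitle

\section{Introduction}

A {\em permutation polynomial} (PP) of a finite field $F$ is a polynomial that induces a bijection of $F$. Hou \cite{Hou1} determined when $-\x+t\x^q+\x^{2q-1}$, $t\in\F_q^*$, is a PP of $\F_{q^2}$, and later did the same for $a\x+b\x^q+\x^{2q-1}$ with arbitrary $a,b\in\F_{q^2}$ \cite{Hou2}. These trinomials have the form $\x^rh(\x^{q-1})$ with $r=1$ and $\deg h=2$. Many PPs of this form are now known over $\F_{q^2}$; see \cite{DZ,HPL}. For other fields there are few classifications. The closest to our subject are those of the binomials $\x^r(\x^{q-1}+a)$ by Fan \cite{Fan} and by Ni, Pang, Yu and Yuan \cite{NPYY}, and of $\x^r(\x^{2(q-1)}+a)$ by Tang and Fan \cite{TF}. They cover every $r$ and every field $\F_{q^e}$.

Here we allow any number of terms, arbitrary coefficients, and any field of the right characteristic. We show that the PPs found by Hou are peculiar to the quadratic extension.

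\begin{thm}\label{T1.1}
For each $d\ge2$ there is a constant $C(d)$ with the following property. Let $F$ be a finite field with $|F|>C(d)$, and let $Q$ be a power of $\operatorname{char}F$ with $\max\{d,4\}\le Q<|F|$. If
\[
a_0\x+a_1\x^Q+a_2\x^{2Q-1}+\cdots+a_d\x^{d(Q-1)+1}\in F[\x],\qquad a_0a_d\ne0,
\]
is a PP of $F$, then $|F|=Q^2$.
\end{thm}

The constant is independent of $Q$ and of the characteristic, and $F$ need not contain $\F_Q$. The conclusion fails for $d=Q+1$, and for $d=2$ with $Q=2,3$. Theorem~\ref{T1.1} is the case $r=1$ of the next theorem.

\begin{thm}\label{T1.2}
Let $0<r<d$, let $F$ be a finite field with $|F|>C(d)$, and let $Q$ be a power of $\operatorname{char}F$ such that $dQ\le(d-r)|F|$ and
\begin{equation}\label{1.1}
\begin{cases}
Q\ge\max\{d,4\}&\text{if}\ \gcd(r,Q-1)=1,\\
Q>2d^2&\text{otherwise}.
\end{cases}
\end{equation}
Let $h\in F[\y]$ with $\deg h=d$ and $h(0)\ne0$. If $\x^rh(\x^{Q-1})$ is a PP of $F$, then $|F|=Q^2$.
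\end{thm}

In the usual setting $F\supset\F_Q$, the degree of $h$ may grow like a power of $Q$.

\begin{thm}\label{T1.3}
There is an absolute constant $c$ with the following property. Let $0<r<d$, $q>d^c$ and $e\ge3$, and let $h\in\F_{q^e}[\y]$ with $\deg h=d$ and $h(0)\ne0$. Then $\x^rh(\x^{q-1})$ is not a PP of $\F_{q^e}$.
\end{thm}

The Weil bound applies only when $Q$ or $|F|/Q$ is below about $|F|^{1/4}$. We treat that range in Section 2, using the theory of exceptional polynomials and, through it, the classification of finite simple groups. The main work lies in the remaining range. In Section 3 we choose power sums of $f=\x^rh(\x^{Q-1})$ that reduce to a single coefficient of a power of $h$, and compute them modulo powers of the characteristic $p$. In Section 4 we convert congruences of this kind into relations among the roots of $h(\y)=w\y^r$, an equation that does not involve $Q$. In Section 5 we show that the relations are contradictory. This argument needs exponents divisible by a high power of $p$, and the Lang--Weil bound lets us pass to a larger field in which they are available. Section 6 contains examples and the questions that remain.

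\medskip
\noindent{\bf Remark.}
The $p$-adic form of Hermite's criterion goes back to Turnwald \cite{Tur} and Wan \cite{Wan}, and lifts are also used in \cite{Fan,NPYY}. Lemma~\ref{L4.2} is a quantitative version of a theorem of Kisilevsky \cite{Kis}. The study of constant terms through the monodromy of a Laurent polynomial has a model over $\mathbb C$ in \cite{DvK,PPZ}.

\medskip
The following notation is fixed throughout. We write $p=\operatorname{char}F$ and
\[
\F_q=F\cap\F_Q,\qquad |F|=q^e,\qquad Q=q^k,\qquad R=|F|/Q,
\]
so that $0<k<e$ and $\gcd(k,e)=1$. We put $f=\x^rh(\x^{Q-1})$, where $0<r<d=\deg h$ and, without loss of generality, $h(0)=1$. If $f$ is a $j$th power in $\Fb[\x]$, then $f=(\x^{r/j}h_1(\x^{Q-1}))^j$ with $h_1\in F[\y]$. The permutation property and the hypotheses of the theorems pass to this $j$th root, provided that $C(d)$ is taken nondecreasing. Hence {\em we assume that $f$ is not a proper power}. In particular, $f$ and $h(\y)/\y^r$ are separable.

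\section{The Case of Small $Q$ or Small $R$}

A nonconstant $g\in F(\x)$ is {\em exceptional} if the diagonal is the only geometrically irreducible component of the curve $g(\x)=g(\y)$ that is defined over $F$. Such a $g$ permutes $F\cup\{\infty\}$ \cite[Theorem~1]{GTZ}, and its composition factors over $F$ are exceptional. We use two further facts.

\smallskip
(E1) {\em If $g$ is injective on $F^*$ and $|F|>(2\deg g)^4$, then $g$ is exceptional.} Indeed, let $n=\deg g$. Any other such component has at least $|F|-2n^2\sqrt{|F|}>6n$ rational points \cite[\S2]{GTZ}, and at most $6n$ of them lie on the diagonal or have a coordinate $0$ or $\infty$.

\smallskip
(E2) (\cite{FGS}; see \cite[Theorem~1.1]{GRZ} and \cite[Proposition~2.5]{Zie}.) {\em Let $f_1\in F[\x]$ be separable, exceptional and indecomposable over $F$, of degree $n_1>1$. Let $A$ be the Galois group of $f_1(\x)-{\tt t}$ over $F({\tt t})$. Then one of the following holds.
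\begin{itemize}
\item[(i)] $p\nmid n_1$ and, up to composition with linear polynomials, $f_1$ is a Dickson polynomial $D_{n_1}(\x,b)=\x^{n_1}-n_1b\x^{n_1-2}+\cdots$, possibly with $b=0$.
\item[(ii)] $n_1=p^j$ and $A\le{\rm AGL}_j(p)$.
\item[(iii)] $p\in\{2,3\}$, $n_1=\ell(\ell-1)/2$ and $A\le{\rm P\Gamma L}_2(\ell)$, where $\ell=p^j$ with $j>1$ odd.
\end{itemize}}

In case (iii), every element of $A$ has order at most $\ell+1$. To see this, suppose that the element induces a field automorphism of order $i$, and write $\ell=\ell_0^i$. Its $i$th power is represented by a matrix whose characteristic polynomial lies over $\F_{\ell_0}$. Its order is therefore at most $i(\ell_0+1)$, which is at most $\ell+1$ because $i$ is odd.

\begin{lem}\label{L2.1}
If \eqref{1.1} holds and $|F|>(2dQ)^4$, then $f$ is not a PP of $F$.
\end{lem}

\begin{proof}
Otherwise $f$ is exceptional by (E1). Write $f=f_1\circ f_2$ over $F$, with $f_1$ as in (E2).

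$1^\circ$ Let $L$ be the compositum of the fields $L_\zeta=\Fb(f_2(\zeta\x))$, $\zeta\in\F_Q^*$. Since $f(\zeta\x)=\zeta^rf(\x)$, each $L_\zeta$ is obtained from $\Fb(f)$ by adjoining a root of $f_1(\z)=\zeta^rf$. By L\"uroth's theorem, $L=\Fb(g)$ for a unique monic polynomial $g$ with $g(0)=0$. Then $f=G\circ g$ for a polynomial $G$ with $n_1\mid\deg G$.

As $L$ is stable under $\x\mapsto\zeta\x$, we have $g=\x^{r_1}h_1(\x^{Q-1})$ with $h_1(0)\ne0$ and $r=r_1r_2$, where $r_2$ is the order of $G$ at $0$. Put
\[
\gamma=\gcd(r_1,Q-1),\qquad m=(Q-1)/\gamma.
\]
By \eqref{1.1},
\begin{equation}\label{2.1}
m=Q-1\ge\max\{d-1,3\}\qquad\text{or}\qquad m>2d.
\end{equation}
Since $G(\zeta^{r_1}\z)=\zeta^rG(\z)$, all exponents in $G$ are congruent to $r_2$ modulo $m$. Also $G$ is not a monomial, because $f$ is not a proper power. So $\deg G\ge r_2+m$. If $h_1$ were nonconstant, we would have
\[
r+d(Q-1)\ge(r_1+Q-1)(r_2+m)\ge r+(m+2)(Q-1),
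\]
contrary to \eqref{2.1}. Thus $g=\x^{r_1}$.

$2^\circ$ Assume (E2)(i). By Abhyankar's lemma, the place at infinity of $\Fb(f)$ has ramification index $n_1$ in $L$. It is totally ramified, so $\deg G=n_1$ and $L=\Fb(f_2)$. Hence $G=\lambda D_{n_1}(\z+\beta,b)+\mu$ with $\lambda,\beta,b,\mu\in\Fb$. Since $n_1>m\ge3$, the coefficients of $\z^{n_1-1}$ and $\z^{n_1-2}$ vanish, which gives $\beta=b=0$. As $G(0)=0$, this makes $G$ a monomial, a contradiction.

$3^\circ$ Assume (E2)(ii) or (iii), and write $\deg G=p^\nu n'$ with $p\nmid n'$. Then
\[
\gamma\cdot\frac{r_1}\gamma\,p^\nu\cdot n'=r+d(Q-1)=dQ-(d-r).
\]
Here $r_1\mid d(Q-1)$, so $r_1/\gamma$ divides $d$ and hence $d-r$. Since $0<d-r<Q$, the right side has the same $p$-part as $d-r$. It follows that $(r_1/\gamma)p^\nu\mid d-r$, and so
\begin{equation}\label{2.2}
p^\nu\le d-1<Q,\qquad n'>m.
\end{equation}
The Galois closures of the $L_\zeta/\Fb(f)$ have isomorphic inertia groups at infinity, each a subgroup of $A$. The inertia group of their compositum embeds in the product of these groups, and its tame quotient is cyclic of order divisible by $n'$. Therefore $A$ has an element of order $n'$.

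In case (ii), an element of order prime to $p$ is conjugate into ${\rm GL}_j(p)$. Thus $n'<p^j\le d-1\le m$, contrary to \eqref{2.2}.

In case (iii), the $p$-part of $n_1$ is $\ell/2$ for $p=2$ and $\ell$ for $p=3$. By \eqref{2.2} and \eqref{2.1}, $\ell\le\min\{Q,2d\}\le m+1\le n'$. Since $p\nmid n'$ and $n'\le\ell+1$, we get $n'=\ell+1$. But $n'$ is divisible by the prime-to-$p$ part of $n_1$, namely $\ell-1$ or $(\ell-1)/2$. This is impossible for $\ell\ge8$.
\end{proof}

\begin{lem}\label{L2.2}
If $(d-r)R\ge d$ and $|F|>(2dR)^4$, then $f$ is not a PP of $F$.
\end{lem}

\begin{proof}
Let $g=\x^{rR}h(\x^{1-R})$, so that $g(x)=f(x^R)$ for $x\in F^*$. The lowest exponent in $g$ is $d-(d-r)R\le0$. Thus $g(0)\ne0$, $g(\infty)=\infty$ and $\deg g<dR$. If $f$ is a PP, then $g$ permutes $F^*$ and so omits the value $0$ on $F\cup\{\infty\}$. But $g$ is exceptional by (E1), a contradiction.
\end{proof}

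\section{Computation of $\sum_{x\in F}f(x)^{s(R-1)}$}

Let $W$ be the ring of Witt vectors of $\Fb$. It is a complete discrete valuation ring of characteristic $0$ with $W/pW=\Fb$. For a power $P$ of $p$, let $\varphi_P$ be the automorphism of $W$ that lifts $x\mapsto x^P$. In a commutative $W$-algebra,
\begin{equation}\label{3.1}
u\equiv u'\pmod p\quad\Longrightarrow\quad u^s\equiv u'^{\,s}\pmod s
\end{equation}
for every integer $s>0$. Only the $p$-part of the modulus matters here.

Write
\[
h=\prod_{i=1}^n(1-\alpha_i\y)^{m_i},
\]
where $\alpha_1,\dots,\alpha_n\in\Fb^*$ are distinct. We use the same letters for the Teichm\"uller lifts of the $\alpha_i$ and for the resulting lift of $h$ to $W[\y]$. Let $\ct$ denote the constant term of the Laurent expansion at $\y=0$, and put
\[
w=\frac{h(\y)}{\y^r},\qquad \tau_i(s)=\ct\Bigl(\frac{w^s}{1-\alpha_i\y}\Bigr)\in W\quad(s>0).
\]
If $\phi\in W[\y,1/h]$ vanishes at $\infty$, it has a partial fraction expansion $\phi=\sum_i\sum_{l\ge1}c_{il}(1-\alpha_i\y)^{-l}$ with $c_{il}\in W$. Put
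\[
\rho_i(\phi)=\sum_lc_{il}=-\Res_{\y=1/\alpha_i}\phi\,\frac{\dd\y}\y.
\]
Note that $\sum_i\rho_i(\phi)=\phi(0)$.

\begin{lem}\label{L3.1}
Let $P$ be a power of $p$ and let $s>0$. The following hold modulo $s$.
\begin{itemize}
\item[(i)] $\tau_i(Ps)\equiv\varphi_P(\tau_i(s))$.
\item[(ii)] If $\phi$ is as above and its poles have order at most $P$, then
\[
\ct(w^{Ps}\phi)\equiv\sum_j\rho_j(\phi)\tau_j(Ps).
\]
\item[(iii)] If $0<dt\le P$, then $\rho_i(h^{t-Ps})\equiv\rho_i(h^{-Ps})$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{3.1}, $w^{Ps}\equiv(\varphi_Pw)(\y^P)^s$. This is a Laurent polynomial in $\y^P$, so only the terms $\alpha_i^{Pj}\y^{Pj}$ of $(1-\alpha_i\y)^{-1}$ contribute to the constant term. Finally, $\alpha_i^P=\varphi_P(\alpha_i)$.

(ii) For $l\ge2$,
\[
\Bigl(\frac1{(1-\alpha_j\y)^l}-\frac1{(1-\alpha_j\y)^{l-1}}\Bigr)\frac{\dd\y}\y=\frac1{l-1}\,\dd\frac1{(1-\alpha_j\y)^{l-1}}.
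\]
Hence
\[
\phi\,\frac{\dd\y}\y=\sum_j\frac{\rho_j(\phi)}{1-\alpha_j\y}\,\frac{\dd\y}\y+\dd\psi,\qquad P\psi\in W[\y,1/h].
\]
Multiply by $w^{Ps}$ and take residues at $0$. The last term contributes $-s\Res_0(P\psi\,w^{Ps-1}\dd w)\in sW$.

(iii) We have $(h^t-1)\,\dd\y/\y=\dd\psi$ with $P\psi\in W[\y]$. The residue of $h^{-Ps}\dd\psi$ at $1/\alpha_i$ equals that of $sP\psi\,h^{-Ps-1}\dd h$, which lies in $sW$.
\end{proof}

For $s>0$, define $\theta_i(s)=\varphi_R^{-1}(\rho_i(h^{-s}))$. Then
\begin{equation}\label{3.2}
\sum_i\theta_i(s)=1.
\end{equation}

\begin{lem}\label{L3.2}
If $f$ is a PP of $F$ and $0<ds\le\min\{R,Q/q\}$, then
\begin{equation}\label{3.3}
\sum_i\theta_i(s)\tau_i(s)\equiv0\pmod s.
\end{equation}
\end{lem}

\begin{proof}
Put $K=s(R-1)$ and $N=(q^e-1)/(q-1)$. Then $dK<dsR\le q^{e-1}<N$. Let $x$ run over the Teichm\"uller lifts of $F^*$. Since $f$ permutes $F^*$, \eqref{3.1} gives
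\[
\sum_xx^{rK}h(x^{Q-1})^K\equiv\sum_xx^K=0\pmod s.
\]
The term of $h^K$ of degree $j$ contributes to the left side only if $q^e-1\mid rK+j(Q-1)$. This condition determines $j$ modulo $N$, and it holds for $j=rsR$. Both $rsR$ and $\deg h^K$ are less than $N$. So the left side is $q^e-1$ times the coefficient of $\y^{rsR}$ in $h^K$, and
\[
\ct(w^{Rs}h^{-s})\equiv0\pmod s.
\]
Now use Lemma~\ref{L3.1}(ii) and (i) with $P=R$, and apply $\varphi_R^{-1}$.
\end{proof}

\noindent{\bf Remark.}
It would not suffice to know \eqref{3.3} modulo $p$. If $r=1$, $h=1+\y^d$ and $p\mid d-1$, its left side is divisible by $p$ for every $s$.

\section{The Roots of $h(\y)=w\y^r$}

Put $\z=1/\y$. The equation in the title becomes
\begin{equation}\label{4.1}
\prod_{i=1}^n(\z-\alpha_i)^{m_i}=w\z^{d-r}.
\end{equation}
It is irreducible and separable over $\Fb(w)$. Let $z_1,\dots,z_d$ be its roots and $\Omega$ its splitting field. We identify the places of $\Omega$ with their normalized valuations. The functions $z_l-\alpha_i$ have zeros and poles only above $w=0,\infty$, and \eqref{4.1} shows the following.

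\begin{itemize}
\item If $v$ lies above $w=\infty$, there is a set $S_v$ of $r$ indices such that $v(z_l)=v(w)/r$ for $l\in S_v$, and $v(z_l)>0$ for $l\notin S_v$. We fix one such place $v_\infty$ and put $S=S_{v_\infty}$.
\item Fix a place $v_0$ above $w=0$. The indices are partitioned into sets $I_1,\dots,I_n$ with $|I_j|=m_j$, where $v_0(z_l-\alpha_j)=v_0(w)/m_j$ for $l\in I_j$.
\end{itemize}
Define
\[
u_i=\prod_{l\in S}(z_l-\alpha_i),\qquad u_{ij}=\prod_{l\in I_j}(z_l-\alpha_i).
\]
Then, for $v$ above $\infty$,
\begin{equation}\label{4.2}
v(u_{ij})=|I_j\cap S_v|\,\frac{v(w)}r,\qquad v_0(u_j)=|I_j\cap S|\,\frac{v_0(w)}{m_j}.
\end{equation}

Let $u\in\Fb((T))^*$ and $t>0$. Lift $u$ to $\tilde u\in T^{\Z}W[[T]]^*$, and let $\delta_t(u)\in W/ptW$ be the coefficient of $T^t$ in $T\tilde u'/\tilde u$. This is independent of the lift, because $\log(1+pW[[T]])\subset pW[[T]]$. The map $\delta_t$ is a homomorphism that kills $T$ and the constants. Moreover,
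\begin{equation}\label{4.3}
\delta_{pt}(u)\equiv\delta_t(u)^p\pmod p,
\end{equation}
as one checks on the factors $1-bT^j$. We use $\delta_t$ in the completion of $\Omega$ at $v_\infty$, with $T=1/w$, and in the completion at $v_0$, with $T=w$.

\begin{lem}\label{L4.1}
We have $u_i\in\Fb((1/w))$ at $v_\infty$ and $u_{ij}\in\Fb((w))$ at $v_0$. For $t>0$,
\[
\tau_i(t)\equiv-\delta_t(u_i),\qquad\rho_j\Bigl(\frac{w^{-t}}{1-\alpha_i\y}\Bigr)\equiv\delta_t(u_{ij})\pmod{pt}.
\]
\end{lem}

\begin{proof}
Let $(\pi,T,m)$ be $(\y,1/w,r)$ or $(\z-\alpha_j,w,m_j)$. Then $T\in\pi^mW[[\pi]]^*$. So $W[[\pi]]$ is free of rank $m$ over $W[[T]]$, and the norm of $\pi$ is $T$ times a unit. Hence the norm $\tilde u$ of $\z-\alpha_i$ lies in $T^{\Z}W[[T]]^*$. It reduces to $u_i$ in the first case and to $u_{ij}$ in the second. Residues are compatible with traces, so
\[
\Res_{T=0}T^{-t}\frac{\dd\tilde u}{\tilde u}=\Res_{\pi=0}T^{-t}\frac{\dd\z}{\z-\alpha_i}=-\Res_{\pi=0}\frac{T^{-t}}{1-\alpha_i\y}\,\frac{\dd\y}\y.\qedhere
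\]
\end{proof}

\begin{lem}\label{L4.2}
There is a positive integer $M$, depending only on $d$, with the following property. In either completion, let $\xi_1,\xi_2,\dots$ be finitely many nonzero elements of $E=\Omega\cap\Fb((T))$ with zeros and poles only above $w=0,\infty$. Let $\lambda_i\in W$ and $a>0$, and assume that
\[
\sum_i\lambda_i\delta_t(\xi_i)\equiv0\pmod{p^a}\qquad\text{for}\ t=p^a,2p^a,\dots,Mp^a.
\]
Then, with $\lambda=\sum_i\lambda_i\ord_T\xi_i$, every place $v$ of $\Omega$ satisfies
\[
\sum_i\lambda_iv(\xi_i)\equiv\lambda\,v(T)\pmod{p^a}.
\]
\end{lem}

\begin{proof}
The field $\Omega$ is a compositum of $d$ rational function fields, each of degree $d$ over $\Fb(w)$. By Castelnuovo's inequality, the genus of $\Omega$, and hence the genus $g_E$ of $E$, is bounded in terms of $d$. Choose $M$, depending only on $d$, with $M\ge2g_E+2\,d!$.

Let $U$ be the group of elements of $E\cap(1+T\Fb[[T]])$ with zeros and poles only above $w=0,\infty$. It is free abelian of finite rank; let $(\epsilon_l)$ be a basis. An element of $U$ with zero differential is a $p$th power in $U$, so the differentials $\dd\epsilon_l/\epsilon_l$ are linearly independent over $\F_p$. By \eqref{4.3}, the space of their linear relations over $\Fb$ is stable under Frobenius and is therefore defined over $\F_p$. Thus they are independent over $\Fb$.

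Write $\xi_i=b_iT^{\ord_T\xi_i}\prod_l\epsilon_l^{n_{il}}$ with $b_i\in\Fb^*$, and put $\mu_l=\sum_i\lambda_in_{il}$. It suffices to show that $p^a$ divides every $\mu_l$. If not, divide the $\mu_l$ by the largest power of $p$ dividing all of them, and let $\bar\mu_l\in\Fb$ be the reductions of the quotients. By the hypothesis and \eqref{4.3},
\[
\sum_l\bar\mu_l\,\delta_t(\epsilon_l)^{p^a}=0\quad\text{in}\ \Fb,\qquad 1\le t\le M.
\]
So the nonzero differential $\sum_l\bar\mu_l^{1/p^a}\dd\epsilon_l/\epsilon_l$ of $E$ has a zero of order at least $M$. It has at most $2\,d!$ poles, all simple, and its divisor has degree $2g_E-2$. This contradicts the choice of $M$.
\end{proof}

\begin{lem}\label{L4.3}
There is a positive integer $\Delta$, depending only on $d$, with the following property. Let $p^a\mid s$ and $\lambda\in W$, and assume that
\[
d!\sum_j|I_j\cap S_v|\,(\tau_j(s)-\lambda)\equiv0\pmod{p^a}
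\]
for every $v$ above $\infty$. Then $\Delta(\tau_j(s)-\lambda)\equiv0\pmod{p^a}$ for all $j$.
\end{lem}

\begin{proof}
Let
\[
\mathcal C=\Bigl\{(c_j)\in\Z^n:\sum_j|I_j\cap S_v|\,c_j=0\ \text{for all $v$ above $\infty$}\Bigr\},
\]
and let $(c_j)\in\mathcal C$. The Galois group of $\Omega/\Fb(w)$ is transitive on the roots, so every index lies in $S_v$ for the same number of places $v$. Summing over $v$ gives $\sum_jm_jc_j=0$.

We claim that $u=\prod_ju_j^{m_jc_j}$ is constant. If $v$ lies above $\infty$, then $v(u_j)$ is independent of $j$, so $v(u)=0$. A place above $0$ has the form $v_0\circ\sigma$ with $\sigma$ in the Galois group, and $\sigma S$ is one of the sets $S_v$. As in \eqref{4.2},
\[
v_0(\sigma u)=v_0(w)\sum_j|I_j\cap\sigma S|\,c_j=0.
\]
This proves the claim. By Lemma~\ref{L4.1},
\[
\sum_jm_jc_j(\tau_j(s)-\lambda)\equiv-\delta_s(u)=0\pmod{p^a}.
\]

Thus the integral linear forms $d!\sum_j|I_j\cap S_v|X_j$, for $v$ above $\infty$, and $\sum_jm_jc_jX_j$, for $(c_j)\in\mathcal C$, all vanish modulo $p^a$ at $X_j=\tau_j(s)-\lambda$. A common zero $(x_j)\in\Z^n$ of these forms lies in $\mathcal C$. It therefore satisfies $\sum_jm_jx_j^2=0$ and is zero. Hence, for some integer $\Delta>0$, each $\Delta X_j$ is an integral combination of the forms. For a given $d$ only finitely many systems of forms can occur, so one $\Delta$ serves for all of them.
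\end{proof}

\section{Proofs of Theorems~\ref{T1.2} and \ref{T1.3}}

\begin{prop}\label{P5.1}
There is an integer $B$, depending only on $d$, such that $f$ is not a PP of $F$ whenever $p^B$ divides both $R$ and $Q/q$.
\end{prop}

\begin{proof}
Choose $a$ with $2^a>\max\{dM,\ \Delta d\cdot d!\}$, and put
\[
B=4a,\qquad P=p^{2a},\qquad\mathcal T=\{p^a,2p^a,\dots,Mp^a\}.
\]
For $t\in\mathcal T$ we have $dt<P$. Assume that $f$ is a PP. Then \eqref{3.3} holds for every positive argument up to $P\cdot Mp^a$. All congruences below are modulo $p^a$.

\medskip
$1^\circ$ Fix $s\in\mathcal T$, and let $t\in\mathcal T$ vary. By Lemma~\ref{L3.1}(iii), $\theta_i(Ps-t)\equiv\theta_i(Ps)$. The function $\phi=w^{-t}/(1-\alpha_i\y)$ lies in $W[\y,1/h]$, vanishes at $\infty$, and has poles of order at most $dt+1\le P$. By Lemmas~\ref{L3.1}(ii) and \ref{L4.1},
\[
\tau_i(Ps-t)=\ct(w^{Ps}\phi)\equiv\sum_j\tau_j(Ps)\,\delta_t(u_{ij}).
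\]
So \eqref{3.3}, applied to $Ps-t$, becomes
\[
\sum_{i,j}\theta_i(Ps)\,\tau_j(Ps)\,\delta_t(u_{ij})\equiv0,\qquad t\in\mathcal T.
\]
The coefficients do not depend on $t$, so Lemma~\ref{L4.2} applies with $T=w$. By \eqref{4.2} and \eqref{3.2}, there is $\lambda\in W$ such that
\[
\frac{v(w)}r\sum_j|I_j\cap S_v|\,\tau_j(Ps)\equiv\lambda\,v(w)
\]
for all $v$ above $\infty$. Here $\sum_j|I_j\cap S_v|=r$, and $v(w)/r$ is an integer dividing $d!$. By Lemma~\ref{L4.3}, $\Delta\tau_j(Ps)\equiv\Delta\lambda$ for all $j$.

\medskip
$2^\circ$ By $1^\circ$ and Lemma~\ref{L3.1}(i), the class of $\Delta\tau_j(s)$ is independent of $j$. Then \eqref{3.3} and \eqref{3.2} show that this class is $0$. By Lemma~\ref{L4.1},
\[
\sum_j\Delta m_j\,\delta_s(u_j)\equiv0,\qquad s\in\mathcal T.
\]
Apply Lemma~\ref{L4.2} with $T=1/w$ and $v=v_0$. Since $\ord_Tu_j=-1$ and $\sum_jm_j=d$, we get
\[
\Delta\sum_jm_jv_0(u_j)\equiv\Delta d\,v_0(w).
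\]
By \eqref{4.2}, the left side is $\Delta r\,v_0(w)$. Thus $p^a$ divides $\Delta(d-r)v_0(w)$. This is a positive integer not exceeding $\Delta d\cdot d!$, which contradicts the choice of $a$.
\end{proof}

The next proof uses the decomposition--intersection procedure of \cite[Chapter~21]{FJ}. It also uses the following effective Lang--Weil theorem \cite{CM}: a geometrically irreducible affine variety over $\F_q$ of dimension $\kappa$ and degree $D$ has an $\F_q$-point if $q>\max\{2(\kappa+1)D^2,2D^4\}$.

\begin{prop}\label{P5.2}
For each $e\ge3$ there is a constant $c(e)$ such that $f$ is not a PP of $F=\F_{q^e}$ when $q>d^{c(e)}$.
\end{prop}

\begin{proof}
$1^\circ$ Let $\sigma$ be the automorphism $x\mapsto x^Q$ of $F$, and identify $F$ with $\F_q^e$ by a basis. For a field $\mathbb K\supset\F_q$, extend $\sigma$ $\mathbb K$-linearly to $F\otimes_{\F_q}\mathbb K=\mathbb K^e$. The units of this algebra are the $x$ with ${\rm N}(x)=\prod_{i=0}^{e-1}\sigma^i(x)\ne0$. For a unit $x$, put $f_\sigma(x)=x^rh(\sigma(x)/x)$. The coordinates of ${\rm N}(x)^df_\sigma(x)$ are polynomials over $\F_q$ of degree at most $(e+1)d$ in those of $x$.

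Let $V_0\subset\mathbb A^{2e+1}$ be the union of the closed sets
\begin{gather*}
\{(x,x',u):u\,{\rm N}(xx'(x-x'))=1,\ f_\sigma(x)=f_\sigma(x')\},\\
\{(x,0,u):u\,{\rm N}(x)=1,\ f_\sigma(x)=0\}.
\end{gather*}
If $\gcd(m,e)=1$, then $F\otimes\F_{q^m}=\F_{q^{me}}$, and $V_0(\F_{q^m})$ is empty if and only if $f_\sigma$ permutes $\F_{q^{me}}^*$.

\medskip
$2^\circ$ Let $V_{i+1}$ be the union of the pairwise intersections of distinct geometric components of $V_i$. These sets are defined over $\F_q$. Their dimensions decrease, so $V_{2e+2}$ is empty. Let $\deg V_i$ be the sum of the degrees of the components of $V_i$. By B\'ezout's inequality, $\deg V_0\le d^{O_e(1)}$ and $\deg V_{i+1}\le(\deg V_i)^2$. Hence $\deg V_i\le d^{O_e(1)}$ for all $i$.

Assume that $f$ is a PP of $F$, so that $V_0(\F_q)$ is empty. If $c(e)$ is large enough, the Lang--Weil theorem shows that no component of any $V_i$ is defined over $\F_q$. Choose a prime $m\equiv-k\pmod e$ that exceeds $B$ and every $\deg V_i$. Then no component is defined over $\F_{q^m}$ either. An $\F_{q^m}$-point of $V_i$ therefore lies on two components, and so on $V_{i+1}$. It follows that $V_0(\F_{q^m})$ is empty.

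\medskip
$3^\circ$ Put $q'=q^m$ and $Q'=q'^{\,e-1}$. Since $m(e-1)\equiv k\pmod e$, the automorphism $\sigma$ of $\F_{q'^e}$ is $x\mapsto x^{Q'}$. By $1^\circ$ and $2^\circ$, $\x^rh(\x^{Q'-1})$ is a PP of $\F_{q'^e}$. But $q'^{\,e}/Q'=q'$ and $Q'/q'=q'^{\,e-2}$ are both divisible by $p^B$, because $e\ge3$. This contradicts Proposition~\ref{P5.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Assume $|F|\ne Q^2$, so that $e\ge3$. We show that $f$ is not a PP. We may take $C(d)\ge(2d)^{20}$.

{\bf Case 1.} Assume $Q\le|F|^{1/5}$ or $R\le|F|^{1/5}$. Then $|F|>(2dQ)^4$ or $|F|>(2dR)^4$, and Lemma~\ref{L2.1} or Lemma~\ref{L2.2} applies.

{\bf Case 2.} Assume $Q,R>|F|^{1/5}$ and $e\ge5(B+1)$. Then $k-1$ and $e-k$ exceed $B$, and Proposition~\ref{P5.1} applies.

{\bf Case 3.} Assume $e<5(B+1)$. Take $C(d)\ge d^{\,e\,c(e)}$ for each of these finitely many $e$. Then Proposition~\ref{P5.2} applies.
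\end{proof}

For $r=1$, the inequality $dQ\le(d-1)|F|$ follows from $|F|\ge2Q$. So Theorem~\ref{T1.1} is also proved.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Let $c=\max\{8,c(3),c(4)\}$. For $e=3,4$, use Proposition~\ref{P5.2}. For $e\ge5$, the inequality $q>d^8\ge(2d)^4$ gives both \eqref{1.1} and $q^e>(2dq)^4$, and Lemma~\ref{L2.1} applies.
\end{proof}

\section{Some Examples and Questions}

Each of the following gives PPs of arbitrarily large fields, and so marks a limit of the theorems.

\begin{itemize}
\item[(i)] $|F|=Q^2$: the trinomials of \cite{Hou1,Hou2}.
\item[(ii)] $r=1$, $d=Q+1$: the polynomial $\x-a\x^{Q^2}$, where $a$ is not a $(Q^2-1)$st power in $F$.
\item[(iii)] $r=1$, $d=2$, $Q=2,3$: for odd $e$, the polynomial $\x+\x^2+\x^3=(\x+1)^3+1$ over $\F_{2^e}$, and $-\x+\x^3+\x^5=D_5(\x,1)$ over $\F_{3^e}$.
\item[(iv)] $r=d$: the polynomial $\x^d-a\x^{dQ}$, where $\gcd(d,|F|-1)=1$ and $a$ is not a $(Q-1)$st power in $F$.
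\item[(v)] $dQ>(d-r)|F|$: for $|F|=2Q$, the polynomial $\x^2(1+a\x^{3(Q-1)})$ induces the additive map $x\mapsto x^2+ax^Q$, which is bijective when $a$ is not a cube in $F$.
\end{itemize}

For each $d$, Theorems~\ref{T1.1} and \ref{T1.2} leave finitely many fields undecided. The constants $C(d)$ and $c$ are effective but large, and (ii) shows only that $c\ge1$. Our method also gives no information when $r\ge d$, since the coefficient computed in Lemma~\ref{L3.2} then vanishes for reasons of degree.

\medskip
\noindent{\bf Question 1.} For large $q$, does Theorem~\ref{T1.3} hold with every $c>1$?

\medskip
\noindent{\bf Question 2.} Let $e\ge3$ and $r>d$, with $q$ large in terms of $r$. Can $\x^rh(\x^{q-1})$, where $\deg h=d>0$ and $h(0)\ne0$, be a PP of $\F_{q^e}$?

\begin{thebibliography}{99}

\bibitem{CM} A. Cafure and G. Matera, {\it Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. {\bf 12} (2006), 155--185.

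\bibitem{DZ} Z. Ding and M. E. Zieve, {\it Determination of a class of permutation quadrinomials}, Proc. London Math. Soc. {\bf 127} (2023), 221--260.

\bibitem{DvK} J. J. Duistermaat and W. van der Kallen, {\it Constant terms in powers of a Laurent polynomial}, Indag. Math. {\bf 9} (1998), 221--231.

\bibitem{Fan} X. Fan, {\it A complete classification of permutation binomials of the form $X^r(X^{q-1}+a)$ over finite fields}, arXiv:2609.20354.

\bibitem{FGS} M. D. Fried, R. Guralnick and J. Saxl, {\it Schur covers and Carlitz's conjecture}, Israel J. Math. {\bf 82} (1993), 157--225.

\bibitem{FJ} M. D. Fried and M. Jarden, {\it Field Arithmetic}, 3rd ed., Springer, Berlin, 2008.

\bibitem{GRZ} R. M. Guralnick, J. E. Rosenberg and M. E. Zieve, {\it A new family of exceptional polynomials in characteristic two}, Ann. of Math. {\bf 172} (2010), 1361--1390.

\bibitem{GTZ} R. M. Guralnick, T. J. Tucker and M. E. Zieve, {\it Exceptional covers and bijections on rational points}, Int. Math. Res. Not. (2007); arXiv:math/0511276.

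\bibitem{Hou1} X. Hou, {\it A class of permutation trinomials over finite fields}, Acta Arith. {\bf 162} (2014), 51--64; arXiv:1303.0568.

\bibitem{Hou2} X. Hou, {\it Determination of a type of permutation trinomials over finite fields, II}, Finite Fields Appl. {\bf 35} (2015), 16--35.

\bibitem{HPL} X. Hou and V. Pallozzi Lavorante, {\it A general construction of permutation polynomials of $\F_{q^2}$}, Finite Fields Appl. {\bf 89} (2023), 102193.

\bibitem{Kis} H. Kisilevsky, {\it Multiplicative independence in function fields}, J. Number Theory {\bf 44} (1993), 352--355.

\bibitem{NPYY} J. Ni, X. Pang, J. Yu and P. Yuan, {\it Permutation binomials of the form $X^r(X^{q-1}+a)$ over finite fields}, arXiv:2609.28595.

\bibitem{PPZ} F. Pakovich, C. Pech and A. Zvonkin, {\it Laurent polynomial moment problem: a case study}, Contemp. Math. {\bf 553} (2011), 177--194.

\bibitem{TF} Z. Tang and X. Fan, {\it A complete classification of permutation binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields}, arXiv:2611.14162.

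\bibitem{Tur} G. Turnwald, {\it Permutation polynomials of binomial type}, Contributions to General Algebra {\bf 6} (1988), 281--286.

\bibitem{Wan} D. Wan, {\it A $p$-adic lifting lemma and its applications to permutation polynomials}, Lecture Notes in Pure and Appl. Math. {\bf 141}, Dekker, New York, 1993, 209--216.

\bibitem{Zie} M. E. Zieve, {\it Planar functions and perfect nonlinear monomials over finite fields}, Des. Codes Cryptogr. {\bf 75} (2015), 71--80; arXiv:1301.5004.

\end{thebibliography}

\end{document}
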